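\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\w{\omega}
\def\gr{\operatorname{gr}}
\def\tp{\operatorname{tp}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\cN{\mathcal{N}}
\def\fa{\mathfrak{a}}
\def\fm{\mathfrak{m}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmm}{Theorem}

\begin{document}
\title{Class sizes as invariants of modular group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime, and let $G$ and $H$ be finite $p$-groups whose group algebras over some field of characteristic $p$ are isomorphic. Using support varieties, we match the centralizers of elementary abelian subgroups of $G$ and $H$. This yields a graded isomorphism between certain quotients of the two algebras. From it we deduce our main result: $G$ and $H$ have the same number of conjugacy classes of each size.
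\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite $p$-group and $k$ a field of characteristic $p$. An invariant is \emph{determined} by $kG$ if it takes the same value on all groups $H$ for which $kH\cong kG$ as $k$-algebras. The modular isomorphism problem is the case where the invariant is the isomorphism type; see \cite{M} for a survey. Garc\'ia-Lucas, Margolis and del R\'io \cite{GMR} found counterexamples for $p=2$. For odd $p$ the problem is open. The positive results concern special families, recently the groups of exponent $p$ and class less than $p$ \cite{T} and the groups of class two with cyclic center \cite{KS}. Few invariants are known to be determined for all groups.

The sizes of the conjugacy classes are among the most basic numerical invariants of a finite group. They are determined by the integral group ring, because a normalized isomorphism of integral group rings maps class sums to class sums, see \cite{P}. This argument is not available in characteristic $p$. There, every non-central class sum has augmentation zero, and an isomorphism need not map class sums to class sums.

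It is classical that $kG$ determines the total number of classes and the number of classes of size one. It also determines some other counts of classes, such as the number of classes of $p^n$-th powers, and the sum of the generator numbers of the centralizers of class representatives; see \cite{HS,M}. For odd $p$ and cyclic $G'$, certain invariants of $C_G(G')$ are determined \cite{GRS}. To our knowledge, it has remained open whether the class sizes, or even the largest of them, are determined in general. We settle this question for every odd prime.

The proof has three steps. Quillen's stratification \cite{Q} is known to show that the number of conjugacy classes of maximal elementary abelian subgroups of each rank is determined, see \cite{HS}. In Proposition \ref{centralizers} we use varieties of modules to recover the group algebras of centralizers of elementary abelian subgroups. In Section \ref{quo-sec} we deduce that suitable quotients of $kG$ and $kH$ are isomorphic as algebras graded by a common quotient $G/P\cong H/Q$. Passing to such quotients of $kG$ is in the tradition of the small group algebra, as used by Sandling \cite{S}. In Section \ref{orb-sec} we compare the orbits of $P$ on $G$ with those of $Q$ on $H$, and obtain our main result.

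\begin{thmm}
Let $p$ be an odd prime, $k$ a field of characteristic $p$, and $G$ and $H$ finite $p$-groups with $kG\cong kH$. Then for every $n$, the groups $G$ and $H$ have the same number of conjugacy classes of size $n$.
\end{thmm}

In particular, the class equation and the breadth of a $p$-group of odd order are determined. Our proof does not cover $p=2$.

\section{Preliminaries}\label{pre-sec}

Throughout, $p$ is odd, groups are finite $p$-groups, and modules are finite-dimensional. We may extend scalars in the Theorem, so we assume that $k$ is algebraically closed. The algebra $kG$ is local. Its radical $\w(G)$ is the kernel of the augmentation map $\varepsilon$. If $N$ is normal in $G$, then $\w(N)kG$ is the kernel of $kG\to k[G/N]$. We regard an elementary abelian group $E$ as an $\mathbb{F}_p$-space, and identify $\w(E)/\w(E)^2$ with $k\otimes E$.

We write $\Omega(P)$ for the subgroup generated by the elements of order $p$ in $P$. The group $P$ is \emph{$p$-central} if $\Omega(P)\le Z(P)$. We need the following theorem of Alperin \cite{A}.

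\begin{thm}\label{alperin}
Let $F$ be maximal among the elementary abelian normal subgroups of $H$. Then $\Omega(C_H(F))=F$.
\end{thm}

In particular, a group is $p$-central if all its elementary abelian normal subgroups are central. The next lemma is essentially known, compare \cite{Bu}.

\begin{lem}\label{p-central}
Let $P$ be $p$-central and $E=\Omega(P)$.
\begin{enumerate}
\item If $E\le Z\le Z(P)$, then $P/Z$ is $p$-central, and $[x,P]\le E$ whenever $x^p\in Z$.
\item Every non-central $x\in P$ is conjugate to $xe$ for some $1\ne e\in E$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A/Z$ be an elementary abelian normal subgroup of $P/Z$. Then $A'$ is central of exponent dividing $p$. As $p$ is odd, $a\mapsto a^p$ is a homomorphism $A\to Z$ with kernel $E$. For $a\in A$ and $y\in P$ we have $(a^y)^p=a^p$, so $[a,y]\in E$. Thus $A/Z$ is central, and $P/Z$ is $p$-central by Theorem \ref{alperin}. Taking $A/Z=\Omega(P/Z)$ gives the rest of (1).

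For (2), choose $y\notin C_P(x)$ with $y^p\in C_P(x)$. Then $y^p$ is central in the $p$-central group $\langle x,y\rangle$. By (1) applied to this group, $1\neq[x,y]\in E$.
\end{proof}

Let $\cN(P)$ be the span of the non-central class sums of $P$. Recall that $Z(kP)=kZ(P)\oplus\cN(P)$, and that $\cN(P)=Z(kP)\cap[kP,kP]$ is an ideal of $Z(kP)$.

\begin{lem}\label{ideals}
Let $P$ be $p$-central and $E=\Omega(P)$.
\begin{enumerate}
\item $\cN(P)\subseteq\w(E)^2kP$.
\item Every $c\in Z(kP)$ with $c^p=0$ lies in $\w(E)kZ(P)+\cN(P)$. These elements generate the ideal $\w(E)kP$.
\item The radical of $Z(kP)$ generates the ideal $\w(Z(P))kP$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{p-central}, a non-central class is stable under multiplication by some $1\neq e\in E$. So its sum is a multiple of $1+e+\cdots+e^{p-1}=(e-1)^{p-1}$. This proves (1). The projection $Z(kP)\to kZ(P)$ is an algebra homomorphism, and the kernel of the $p$-th power map on $kZ(P)$ is $\w(E)kZ(P)$. Together with (1) this gives (2). The radical of $Z(kP)$ is $\w(Z(P))+\cN(P)$, so (3) follows from (1).
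\end{proof}

We now recall some facts on varieties, see \cite[Chapter 5]{B}. Let $V_G$ be the maximal ideal spectrum of $H^{\rm ev}(G,k)$. Scalars act on $V_G$ by giving $H^{2i}(G,k)$ weight $i$. For a $kG$-module $M$, the annihilator of $\Ext^*_{kG}(k,M)$ defines its variety $V_G(M)\subseteq V_G$. Both $V_G$ and $V_G(M)$ depend only on the algebra $kG$ and the module $M$. If $E$ is elementary abelian then $V_E=k\otimes E$, and $V_E^+$ denotes the complement of the union of the subspaces $V_D$ with $D<E$.

\begin{enumerate}
\item[(V1)] Every point of $V_G$ is the image of some $w\in V_E^+$, where $E\le G$ is elementary abelian. Two pairs $(E,w)$ give the same point if and only if they are conjugate in $G$ \cite{Q}. The stabilizer of such a pair is $C_G(E)$.
\item[(V2)] Let $K\le G$. Restriction of modules to $K$ corresponds to taking the preimage of the variety under the finite map $V_K\to V_G$ \cite{AS}. Induction corresponds to taking the image.
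\item[(V3)] The projective variety of an indecomposable module is connected \cite{C2}. If $V_G(M)\cap V_G(N)=\{0\}$, then $\Ext^i_{kG}(M,N)=0$ for $i>0$.
\item[(V4)] For elementary abelian $E$, the variety $V_E(M)$ agrees with the rank variety of $M$, up to a Frobenius twist of the coordinates \cite{AS,C1}. The module induced from the trivial module of a cyclic shifted subgroup has as its rank variety the line defining that subgroup.
\end{enumerate}

Let $T=\langle t\rangle$ be a group of order $p$, so that $V_T=k$. For $v\in V_G$ put
$$
\ell(v)=\{(\lambda,\lambda\cdot v)\mid\lambda\in k\}\subseteq V_T\times V_G=V_{T\times G}.
$$
Given $u\in kG$ with $u^p=1$, let $M(u)$ be the $k[T\times G]$-module $kG$ on which $G$ acts by left multiplication and $t$ acts by right multiplication by $u$. Conjugate elements $u$ give isomorphic modules. Note that the condition $V_{T\times G}(M(u))=\ell(v)$ refers only to the algebra $kG$, and not to its basis $G$.

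\begin{lem}\label{exists-u}
Let $E\le G$ be elementary abelian, and let $v\in V_G$ be the image of $w\in V_E$. Then $V_{T\times G}(M(u))=\ell(v)$ for some $u\in1+\w(E)$.
\end{lem}

\begin{proof}
Let $e_1,\ldots,e_r$ be a basis of $E$ and $u=1+\sum\lambda_i(e_i-1)$. Then $u^p=1$, and $M(u)$ is induced from the module $k[T\times E]/(t-u)$. By (V4), the rank variety of the latter is the line through $(1,-\lambda_1,\ldots,-\lambda_r)$. For suitable $\lambda_i$ its variety is therefore $\ell(w)$. Now apply (V2).
\end{proof}

The next lemma is a version, for the modules $M(u)$, of Benson's theorem that a module whose variety is a line is stably induced from the stabilizer of a line above it \cite{B2}. We give a direct proof.

\begin{lem}\label{conjugate}
Let $v\in V_G$ be the image of $w\in V_E^+$, and put $C=C_G(E)$. Suppose that $u\in kG$ satisfies $u^p=1$ and $V_{T\times G}(M(u))=\ell(v)$. Then, after conjugating $u$ by a unit of $kG$, we have $u\in kC$, and the span of $G\setminus C$ is a free $kT$-module under conjugation by $u$.
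\end{lem}

\begin{proof}
We use induction on $|G:C|$, the case $C=G$ being trivial. Let $K$ be a maximal subgroup of $G$ containing $C$, and let $v_K\in V_K$ be the image of $w$. Below, $g$ runs over coset representatives of $K$ in $G$. By (V1), the points of $V_K$ above $v$ are the $gv_K$, and these $p$ points are distinct. By (V2), the restriction of $M=M(u)$ to $T\times K$ has as its variety the union of the $p$ lines $\ell(gv_K)$. These meet pairwise in $0$. By (V3), this restriction has an indecomposable summand $N$ with variety $\ell(v_K)$. The summands $gN$ have the varieties $\ell(gv_K)$, so they are pairwise non-isomorphic. In particular $p\dim N\le\dim M$.

Let $\pi\in\End_{T\times K}(M)$ be a projection onto $N$. Modulo the radical of this ring, the idempotents $g\pi g^{-1}$ lie in distinct simple components. Hence their sum is not nilpotent. The sum belongs to $\End_{T\times G}(M)$, which is local because $M$ is indecomposable over $kG$. So the sum is invertible, and $M=\sum gN$. By comparing dimensions, $M=\bigoplus gN$.

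Now $N$ is a projective $kK$-module of dimension $|K|$, so $N=kK\,a$ for some $a$. Since $N$ generates $M$ over $kG$, the element $a$ is a unit. From $au\in N$ we get $aua^{-1}\in kK$. Replacing $u$ by $aua^{-1}$, we may assume that $u\in kK$ and $N=kK$.

Evaluation at $1$ identifies $\Hom_{kK}(N,gN)$ with $gkK$, on which $t$ then acts as conjugation by $u$. As $N$ is free over $kK$, for $g\notin K$ we obtain from (V3) that
$$
H^1(T,\Hom_{kK}(N,gN))=\Ext^1_{k[T\times K]}(N,gN)=0.
$$
So the span of $G\setminus K$ is free under conjugation by $u$. This remains true when $u$ is conjugated by a unit of $kK$. Since $V_{T\times K}(N)=\ell(v_K)$, the induction hypothesis for $K$ finishes the proof.
\end{proof}

\begin{prop}\label{centralizers}
Suppose that $\Lambda=kG=kH$. Let $F\le H$ be elementary abelian and $Q=C_H(F)$. After replacing $G$ by a conjugate under a unit of $\Lambda$, there are an elementary abelian subgroup $D\le G$ with centralizer $P=C_G(D)$ and an algebra isomorphism $\theta:kP\to kQ$. If $F$ is normal in $H$, then $\theta$ can be chosen so that
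$$
\theta(x)-x\in\w(F)^{p-1}kH\quad\text{for all }x\in kP.
$$
\end{prop}

\begin{proof}
For $u\in\Lambda$ with $u^p=1$, put
$$
\delta_u(x)=uxu^{-1}-x,\qquad \fa(u)=\delta_u^{p-1}(\Lambda),\qquad b(u)=\dim C_\Lambda(u)/\fa(u).
$$
Then $\fa(u)$ is an ideal of $C_\Lambda(u)$, and $b(u)$ is the dimension of the Tate cohomology group $\hat H^0(T,\Lambda)$ for the conjugation action. A free summand of $\Lambda$ contributes nothing to $b(u)$. Any summand contributes at most its dimension, with equality if and only if $T$ acts trivially on it.

Let $v\in V_H=V_G$ be the image of a point of $V_F^+$. By (V1), $v$ is also the image of a point of $V_D^+$ for some $D\le G$. Put $P=C_G(D)$. By Lemma \ref{exists-u}, there are $u\in1+\w(F)$ and $u'\in1+\w(D)$ such that $M(u)$ and $M(u')$ both have variety $\ell(v)$. Now $kQ$ is a summand of $\Lambda$ on which $u$ acts trivially, and $kP$ is one on which $u'$ acts trivially. Applying Lemma \ref{conjugate} to $u$ with the basis $G$, and to $u'$ with the basis $H$, we get
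$$
|Q|\le b(u)\le|P|\le b(u')\le|Q|.
$$
So equality holds throughout. Conjugate $G$ so that the conclusion of Lemma \ref{conjugate} holds for $u$ itself. Then $u$ centralizes $kP$, and the spans of $G\setminus P$ and $H\setminus Q$ contribute nothing to $b(u)$. Hence
$$
C_\Lambda(u)=kP\oplus\fa(u)=kQ\oplus\fa(u).
$$
Projection along $\fa(u)$ gives the isomorphism $\theta$. If $F$ is normal and $h\in H$, then $uhu^{-1}h^{-1}\in1+\w(F)$. Therefore
$$
\delta_u^{p-1}(h)=(uhu^{-1}h^{-1}-1)^{p-1}h\in\w(F)^{p-1}kH,
$$
which proves the last assertion.
\end{proof}

\begin{cor}\label{p-central-det}
If $kP\cong kQ$ and $Q$ is $p$-central, then $P$ is $p$-central.
\end{cor}

\begin{proof}
Let $x\in P$ have order $p$. By Proposition \ref{centralizers}, $|C_P(x)|=|C_Q(D)|$ for some elementary abelian $D\le Q$. As $D$ is central, so is $x$.
\end{proof}

\section{The quotient $kG/\w(E)^2kG$}\label{quo-sec}

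If $P$ is normal in $G$, then the cosets of $P$ make $kG$ a $G/P$-graded algebra with identity component $kP$. If $E\le P$ is normal in $G$, this grading passes to $kG/\w(E)^ikG$ for every $i$.

\begin{prop}\label{graded}
Suppose that $kG\cong kH$. Then there are $p$-central normal subgroups $P$ of $G$ and $Q$ of $H$, and an identification $G/P=H/Q=\Gamma$, with the following property. With $E=\Omega(P)$ and $F=\Omega(Q)$, there is an isomorphism of $\Gamma$-graded algebras
$$
\psi:kG/\w(E)^2kG\longrightarrow kH/\w(F)^2kH
$$
whose identity component is induced by an isomorphism $\theta:kP\to kQ$. Moreover, $\psi$ induces a graded isomorphism $k[G/E]\to k[H/F]$.
\end{prop}

\begin{proof}
We may assume that $\Lambda=kG=kH$. Let $F$ be maximal among the elementary abelian normal subgroups of $H$. Put $Q=C_H(F)$ and $J=\w(F)kH$. By Theorem \ref{alperin}, $Q$ is $p$-central and $F=\Omega(Q)$. Take $P$ and $\theta$ as in Proposition \ref{centralizers}. Since $p-1\ge2$,
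\begin{equation}\label{close}
\theta(x)\equiv x\pmod{J^2}\quad\text{for all }x\in kP.
\end{equation}
It follows that $\w(P)$ lies in the ideal $\w(Q)kH$. So the normal closure of $P$ in $G$ has index at least $|H:Q|=|G:P|$, that is, $P$ is normal. By Corollary \ref{p-central-det}, $P$ is $p$-central. By Lemma \ref{ideals}(2), $\theta$ maps $\w(E)kP$ onto $\w(F)kQ$. So $\w(E)kG+J^2=J$ by \eqref{close}. As $J$ is nilpotent, $\w(E)kG=J$.

We now work in $\Lambda/J^2$, graded by $H/Q$. Its identity component is $B=kQ/\w(F)^2kQ$. By \eqref{close}, $B$ is also the image of $kP$, so $G$ normalizes $B$. Choose coset representatives $h_\gamma\in H$ for $\gamma\in H/Q$, and write an element $g\in G$ as
$$
g=\sum_\gamma a_\gamma h_\gamma,\qquad a_\gamma\in B.
$$
Let $c\in F$. Then $gcg^{-1}$ is central in $B$. Comparing homogeneous components in $gc=(gcg^{-1})g$ gives
$$
a_\gamma\,(h_\gamma ch_\gamma^{-1}-gcg^{-1})=0\quad\text{for all }\gamma.
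$$
Since $\varepsilon(g)=1$, some coefficient $a_\sigma$ is a unit. Hence $gcg^{-1}=h_\sigma ch_\sigma^{-1}$ for all $c\in F$. Let $\gamma\ne\sigma$. As $H/Q$ acts faithfully on $F$, we get $a_\gamma(c'-1)=0$ for some $1\neq c'\in F$. Under the isomorphism $\w(F)B\cong(k\otimes F)\otimes k[Q/F]$, this product corresponds to $c'\otimes\bar a_\gamma$. So $a_\gamma\in\w(F)B$.

Thus $g$ has one homogeneous component that is a unit, and all its other components lie in $J/J^2$. Call the unit component $\psi(g)$ and its degree $\sigma(g)$. Reducing modulo $J$, we see that $\sigma:G\to H/Q$ is a homomorphism. It is surjective because $G$ spans $\Lambda/J$. Its kernel contains $P$, and so equals $P$. We use $\sigma$ to identify $G/P$ with $H/Q$.

For $g,g'\in G$, the component of $gg'$ of degree $\sigma(g)\sigma(g')$ is $\psi(g)\psi(g')$ plus a sum of products of two elements of $J/J^2$. These products vanish, so $\psi(gg')=\psi(g)\psi(g')$. Hence $\psi$ extends to a graded homomorphism $kG\to\Lambda/J^2$. By \eqref{close}, it is induced by $\theta$ on $kP$, so it annihilates $\w(E)^2kG$. Its image contains $B$ and a unit of every degree, so it is surjective. Since $\w(E)^2kG=J^2$, comparing dimensions shows that it induces the required isomorphism. The last assertion holds because $\theta(\w(E)kP)=\w(F)kQ$.
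\end{proof}

\section{The orbits of $P$ on $G$}\label{orb-sec}

We first study a graded isomorphism of full group algebras. Until the end of the proof of Lemma \ref{blocks}, let $P$ and $Q$ be $p$-central normal subgroups of $G$ and $H$ with $G/P=H/Q=\Gamma$, and let $\varphi:kG\to kH$ be a $\Gamma$-graded isomorphism.

Fix $\gamma\in\Gamma$, with corresponding cosets $G_\gamma$ and $H_\gamma$. Let $X$ be the set of orbits of $P$ on $G_\gamma$ under conjugation, and $Y$ the set of orbits of $Q$ on $H_\gamma$. We have
$$
kX=kG_\gamma/[kP,kG_\gamma],
$$
where the bracket denotes the span of the elements $ab-ba$. So $\varphi$ induces a linear isomorphism $f:kX\to kY$. We write $f(x)=\sum_yf_{yx}\,y$. The \emph{type} $\tp(x)$ of $x\in X$ is the sequence of the sizes of the images of $x$ in $G/Z_i(P)$ for $i\ge0$, where $Z_i(P)$ is the upper central series. Its first term is $|x|$. Types in $Y$ are defined in the same way.

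Let $R$ be a finite-dimensional vector space. We call a subspace of $R\otimes kX$ \emph{admissible} if it has the form $\bigoplus_xR_x\otimes x$ and its image under $1\otimes f$ has the form $\bigoplus_yR_y\otimes y$, for subspaces $R_x,R_y\subseteq R$. In that case
\begin{equation}\label{support}
f_{yx}\ne0\quad\text{implies}\quad R_x\subseteq R_y.
\end{equation}
Sums and intersections of admissible subspaces are admissible. If $W^-\subseteq W^+$ are admissible, then $W=W^+/W^-$ is a direct sum of spaces $W_x$, and $1\otimes f$ induces an isomorphism
$$
\Phi:\bigoplus_{x\in X}W_x\longrightarrow\bigoplus_{y\in Y}W_y
$$
onto the corresponding subquotient of $R\otimes kY$. For a type $\tau$, let $\Phi_\tau$ be the block of $\Phi$ from $\bigoplus_{\tp(x)=\tau}W_x$ to $\bigoplus_{\tp(y)=\tau}W_y$. That is, $\Phi_\tau$ is the composite of the inclusion, $\Phi$, and the projection.

\begin{lem}\label{blocks}
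For all admissible $W^-\subseteq W^+$ and all $\tau$, the block $\Phi_\tau$ is bijective.
\end{lem}

\begin{proof}
We use induction on $|P|$. If $P=1$, then $X$ and $Y$ have one element each and there is nothing to prove. Otherwise put $Z=Z(P)$. Let $\fm$ be the radical of $Z(kP)$, which we identify with that of $Z(kQ)$ through $\varphi$. By Lemma \ref{ideals}(3), $|Z|=|Z(Q)|$ and $\varphi$ induces a graded isomorphism $k[G/Z]\to k[H/Z(Q)]$. Let $\bar f:k\bar X\to k\bar Y$ be the corresponding map on orbits. By Lemma \ref{p-central}, the induction hypothesis applies to $\bar f$.

The group $Z$ acts on $X$ by left multiplication. Its orbits are the fibers $X_\xi$ of the map $X\to\bar X$. Put $m(\xi)=|X_\xi|$, and define $m$ on $\bar Y$ likewise. For $x\in X_\xi$ we have
\begin{equation}\label{size}
|x|\,m(\xi)=|\xi|\,|Z|.
\end{equation}

Left multiplication makes $kX$ a $Z(kP)$-module, and $f$ is an isomorphism of such modules. We filter $kX$ by the subspaces $\fm^ikX$, and $kY$ in the same way. Lemma \ref{ideals} gives
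$$
\fm^ikX=\w(Z)^ikX\qquad\text{and}\qquad\cN(P)\,\fm^ikX\subseteq\fm^{i+2}kX.
$$
Hence $\gr kX=\bigoplus_\xi\gr kX_\xi$, with degree zero part $k\bar X$. In the action of $\fm$ on $\gr kX$ by operators of degree one, $\cN(P)$ acts as zero. So this action preserves each summand $\gr kX_\xi$.

Choose $n$ with $\fm^n=0$, and put $S=\bigoplus_{0\le i<n}\fm^{\otimes i}$. Multiplication defines a surjection
$$
\mu:S\otimes k\bar X\longrightarrow\gr kX
$$
which maps $S\otimes\xi$ onto $\gr kX_\xi$. This map and its analogue for $Y$ intertwine $1\otimes\bar f$ with $\gr f$. So $\ker\mu$ is admissible for $\bar f$, and its component at $\xi$ has codimension $m(\xi)$ in $S$. By \eqref{support}, $\bar f_{\eta\xi}\ne0$ implies $m(\eta)\le m(\xi)$. The same argument applies to $\bar f^{-1}$. Therefore, for every integer $c$, the subspace
$$
A_c=\bigoplus_{m(\xi)\le c}R\otimes S\otimes\xi
$$
is mapped onto its analogue for $\bar Y$. In particular it is admissible for $\bar f$.

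Give $W^\pm$ the filtrations induced from $R\otimes kX$, and give $W$ the quotient filtration. All these filtrations are direct sums over the fibers $X_\xi$. We have $\gr W^\pm\subseteq R\otimes\gr kX$ and $\gr W=\gr W^+/\gr W^-$. Let $V^\pm$ be the preimage of $\gr W^\pm$ under $1\otimes\mu$. Then $V^-\subseteq V^+$ are admissible for $\bar f$, with $R\otimes S$ in place of $R$, and the isomorphism they define is $\gr\Phi$. The admissible subspaces
$$
V^-+(V^+\cap A_{c-1})\ \subseteq\ V^-+(V^+\cap A_c)
$$
define the block of $\gr\Phi$ between the fibers with $m=c$. By the induction hypothesis, for every $c$ and every type $\sigma$, the block of $\gr\Phi$ between the fibers with $m=c$ and $\tp=\sigma$ is bijective.

By \eqref{size}, prescribing $m(\xi)$ and $\tp(\xi)$ is the same as prescribing $\tp(x)$ for $x\in X_\xi$, and the same rule holds for $Y$. So the blocks just considered are the associated graded maps of the filtered maps $\Phi_\tau$. The filtrations are finite, so each $\Phi_\tau$ is bijective.
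\end{proof}

From now on we only assume that $kG\cong kH$, and we use the notation of Proposition \ref{graded}. Note that its conclusion is symmetric in $G$ and $H$. Fix $\gamma\in\Gamma$. Let $\tilde X$ and $\tilde Y$ be the sets of orbits of $P$ on $G_\gamma$ and of $Q$ on $H_\gamma$. Let $X$, $Y$ and $f$ now refer to the graded isomorphism $k[G/E]\to k[H/F]$. The groups $P/E$ and $Q/F$ are $p$-central, so Lemma \ref{blocks} applies to $f$. The group $C_\Gamma(\gamma)$ acts on all four sets by conjugation.

The group $E$ acts on $\tilde X$ by left multiplication, and its orbits are the fibers $\tilde X_x$ over the points $x\in X$. Let $U_x\le E$ be the common stabilizer of the points of $\tilde X_x$. Then
\begin{equation}\label{lift}
|\tilde x|=|x|\,|U_x|\quad\text{for }\tilde x\in\tilde X_x.
\end{equation}
Define $U_y\le F$ for $y\in Y$ similarly.

Take the component of degree $\gamma$ of $kG/\w(E)^2kG$, and factor out its commutators with the identity component. The result is
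$$
k\tilde X/\w(E)^2k\tilde X=\bigoplus_{x\in X}L_x,\qquad L_x=k\tilde X_x/\w(E)^2k\tilde X_x.
$$
Summing coefficients gives an exact sequence
\begin{equation}\label{ext}
0\longrightarrow k\otimes(E/U_x)\longrightarrow L_x\longrightarrow k\longrightarrow0,
\end{equation}
in which $eU_x$ maps to $(e-1)\tilde x$ for any $\tilde x\in\tilde X_x$. Thus $\psi$ induces an isomorphism
$$
\tilde f:\bigoplus_{x\in X}L_x\longrightarrow\bigoplus_{y\in Y}L_y
$$
that lifts $f$. Also, $\theta$ induces an isomorphism
$$
\theta_0:\ k\otimes E=\w(E)kP/\w(E)\w(P)\longrightarrow\w(F)kQ/\w(F)\w(Q)=k\otimes F.
$$
The maps $f$, $\tilde f$ and $\theta_0$ commute with $C_\Gamma(\gamma)$. Indeed, for $g\in G$ we have $\psi(g)=ah$, where $h\in H$ has the same degree as $g$ and $a$ is a unit of the identity component. Conjugation by $a$ acts trivially on the three target spaces.

\begin{lem}\label{stabilizers}
If $f_{yx}\ne0$, then $\theta_0(k\otimes U_x)\subseteq k\otimes U_y$.
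\end{lem}

\begin{proof}
Let $e\in U_x$, and let $b_1,\ldots,b_s$ be a basis of $F$. By Lemma \ref{ideals}, there are $r_i\in kZ(Q)$ with
$$
\theta(e-1)\equiv\sum_i(b_i-1)r_i\pmod{\w(F)^2kQ}.
$$
Then $\theta_0(e)=\sum_i\varepsilon(r_i)b_i$. Apply $\tilde f$ to the relation $(e-1)\tilde x=0$, where $\tilde x\in\tilde X_x$. The component at $z\in Y$ reads
$$
\sum_i\bigl(r_if(x)\bigr)_z\,b_i=0\quad\text{in }k\otimes(F/U_z),
$$
where the subscript $z$ denotes the coefficient of $z$.

The set $Y_0=\{z\in Y\mid U_z=U_y\}$ is stable under multiplication by $Z(Q)$. Let $v$ be the part of $f(x)$ supported on $Y_0$; it is non-zero because $f_{yx}\neq0$. If $\lambda$ is a linear form on $k\otimes F$ vanishing on $U_y$, the equations above give $\bigl(\sum_i\lambda(b_i)r_i\bigr)v=0$. So $\sum_i\lambda(b_i)r_i$ is not a unit of $kZ(Q)$. Its augmentation, which is $\lambda(\theta_0(e))$, must then vanish. As $\lambda$ was arbitrary, $\theta_0(e)\in k\otimes U_y$.
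\end{proof}

\begin{lem}\label{fixed}
Let $\Delta\le C_\Gamma(\gamma)$ fix $x\in X$ and $y\in Y$. If $f_{yx}\ne0$ and $|U_x|=|U_y|$, then $|\tilde X_x^\Delta|\le|\tilde Y_y^\Delta|$.
\end{lem}

\begin{proof}
The group $E/U_x$ acts freely and transitively on $\tilde X_x$, compatibly with $\Delta$. After choosing a base point, the action of $\Delta$ is given by a $1$-cocycle with values in $E/U_x$. There is a fixed point if and only if its class in $H^1(\Delta,E/U_x)$ vanishes, and then there are $|(E/U_x)^\Delta|$ fixed points. After extending scalars to $k$, this class becomes the class of the extension \eqref{ext}. Hence $\tilde X_x^\Delta$ is non-empty if and only if $L_x$ contains a $\Delta$-fixed vector with non-zero coefficient sum. The same holds for $y$.

We may assume that $\tilde X_x^\Delta$ is non-empty. The block $L_x\to L_y$ of $\tilde f$ commutes with $\Delta$ and multiplies coefficient sums by $f_{yx}$. So $\tilde Y_y^\Delta$ is non-empty too. By Lemma \ref{stabilizers} and the equality $|U_x|=|U_y|$, the map $\theta_0$ induces an isomorphism of $k\Delta$-modules $k\otimes(E/U_x)\cong k\otimes(F/U_y)$. Therefore $|(E/U_x)^\Delta|=|(F/U_y)^\Delta|$, and the two fibers have equally many fixed points.
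\end{proof}

The last lemma uses the Brauer construction for permutation modules, see \cite{Br}.

\begin{lem}\label{count}
For every $\Delta\le C_\Gamma(\gamma)$ and every $n$, the sets $\tilde X^\Delta$ and $\tilde Y^\Delta$ contain the same number of orbits of size $n$.
\end{lem}

\begin{proof}
By Lemma \ref{stabilizers} and its analogue for $f^{-1}$, the map $f$ takes the span of $\{x\mid|U_x|\ge c\}$ onto the span of $\{y\mid|U_y|\ge c\}$, for every $c$. So these subspaces are admissible, with $R=k$. Put
$$
X(c,\tau)=\{x\in X\mid|U_x|=c,\ \tp(x)=\tau\},
$$
and define $Y(c,\tau)$ likewise. These sets are $\Delta$-stable. By Lemma \ref{blocks}, the block $kX(c,\tau)\to kY(c,\tau)$ of $f$ is an isomorphism of $k\Delta$-modules.

For homomorphisms between permutation modules of the $p$-group $\Delta$, passing to the submatrix indexed by fixed points respects composition. This is because each non-trivial orbit contributes a multiple of $p$ to the entries in question. So the submatrix of $(f_{yx})$ with $x\in X(c,\tau)^\Delta$ and $y\in Y(c,\tau)^\Delta$ is invertible. A non-zero term of its determinant gives a bijection
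$$
\beta:X(c,\tau)^\Delta\longrightarrow Y(c,\tau)^\Delta\quad\text{with }f_{\beta(x)x}\ne0\text{ for all }x.
$$
By Lemma \ref{fixed}, $|\tilde X_x^\Delta|\le|\tilde Y_{\beta(x)}^\Delta|$. By \eqref{lift}, all the orbits in these two fibers have the same size, which depends only on $c$ and $\tau$. Summing over $x$ and over the pairs $(c,\tau)$ that give size $n$, we obtain one inequality. The other follows by symmetry.
\end{proof}

\begin{proof}[Proof of the Theorem]
Fix $\gamma\in\Gamma$ and $n$. By Lemma \ref{count} and downward induction on $\Delta$, the sets $\tilde X$ and $\tilde Y$ contain equally many orbits of size $n$ whose stabilizer in $C_\Gamma(\gamma)$ is exactly $\Delta$.

The group $\Gamma$ acts on the set of all $P$-orbits in $G$, and the stabilizer of an orbit $\tilde x\subseteq G_\gamma$ is contained in $C_\Gamma(\gamma)$. If this stabilizer is $\Delta$, then every element of $\tilde x$ has exactly $|\Gamma:\Delta|\,|\tilde x|$ conjugates in $G$. The same is true for $H$. Summing over $\gamma$, $\Delta$ and $n$, we find that for every $d$ the groups $G$ and $H$ have equally many elements with exactly $d$ conjugates. Dividing by $d$ gives the Theorem.
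\end{proof}

\begin{thebibliography}{99}

\bibitem{A} J. L. Alperin, Centralizers of abelian normal subgroups of $p$-groups, \emph{J. Algebra} \textbf{1} (1964), 110--113.

\bibitem{AS} G. S. Avrunin and L. L. Scott, Quillen stratification for modules, \emph{Invent. Math.} \textbf{66} (1982), 277--286.

\bibitem{B} D. J. Benson, \emph{Representations and Cohomology II}, Cambridge University Press, 1991.

\bibitem{B2} D. J. Benson, Cohomology of modules in the principal block of a finite group, \emph{New York J. Math.} \textbf{1} (1994/95), 196--205.

\bibitem{Br} M. Brou\'e, On Scott modules and $p$-permutation modules: an approach through the Brauer morphism, \emph{Proc. Amer. Math. Soc.} \textbf{93} (1985), 401--408.

\bibitem{Bu} J. Buckley, Finite groups whose minimal subgroups are normal, \emph{Math. Z.} \textbf{116} (1970), 15--17.

\bibitem{C1} J. F. Carlson, The varieties and the cohomology ring of a module, \emph{J. Algebra} \textbf{85} (1983), 104--143.

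\bibitem{C2} J. F. Carlson, The variety of an indecomposable module is connected, \emph{Invent. Math.} \textbf{77} (1984), 291--299.

\bibitem{GMR} D. Garc\'ia-Lucas, L. Margolis and \'A. del R\'io, Non-isomorphic $2$-groups with isomorphic modular group algebras, \emph{J. Reine Angew. Math.} \textbf{783} (2022), 269--274.

\bibitem{GRS} D. Garc\'ia-Lucas, \'A. del R\'io and M. Stanojkovski, On group invariants determined by modular group algebras: even versus odd characteristic, arXiv:2209.06143.

\bibitem{HS} M. Hertweck and M. Soriano, On the modular isomorphism problem: groups of order $2^6$, \emph{Contemp. Math.} \textbf{420} (2006), 177--213.

\bibitem{KS} C.-C. Kao and W.-L. Sun, Rational point counts arising in the modular isomorphism problem, arXiv:2611.38589.

\bibitem{M} L. Margolis, The Modular Isomorphism Problem: a survey, arXiv:2202.11412.

\bibitem{P} D. S. Passman, Isomorphic groups and group rings, \emph{Pacific J. Math.} \textbf{15} (1965), 561--583.

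\bibitem{Q} D. Quillen, The spectrum of an equivariant cohomology ring I, II, \emph{Ann. of Math.} \textbf{94} (1971), 549--602.

\bibitem{S} R. Sandling, The modular group algebra of a central-elementary-by-abelian $p$-group, \emph{Arch. Math.} \textbf{52} (1989), 22--27.

\bibitem{T} D. Tuzzolo, Short Jennings series and the modular isomorphism problem, arXiv:2610.40868.

\end{thebibliography}

\end{document}
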